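\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}

\title[A short proof of the Alfaro--Veruete theorem]{A short proof of the Alfaro--Veruete theorem on replicator--mutator equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfaro and Veruete proved that the replicator--mutator equation with a confining polynomial fitness has a unique global solution, which is smooth and is a quotient of two Schr\"odinger eigenfunction series. Their proof rests on eigenvalue asymptotics and three estimates for eigenfunctions. We give a short, self-contained proof that needs none of these and quotes no theorem on parabolic equations. It applies to every continuous fitness $W$ that is bounded above and satisfies $\int_\R(1+|W|)^{-1}<\infty$. The solution is smooth whenever $W$ is.
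\end{abstract}

\maketitle

\section{The theorem}

Fix $\sigma>0$ and consider, for $t>0$ and $x\in\R$,
\begin{equation}\label{RM}
\partial_tu=\sigma^2\partial_x^2u+\bigl(W(x)-\ub(t)\bigr)u,
\qquad \ub(t)=\int_\R W(y)u(t,y)\,dy,
\qquad u(0)=u_0 .
\end{equation}
We assume that $W$ is continuous and that, for some constant $c\ge0$,
\begin{equation}\label{H}\tag{H}
q:=c-W\ge1\qquad\text{and}\qquad\int_\R\frac{dx}{q(x)}<\infty .
\end{equation}
All functions are real. We write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(\R)$ and $\|\cdot\|_p$ for the $L^p$ norm. Put
\[
V=\Bigl\{f\in H^1(\R):\int qf^2<\infty\Bigr\},
\qquad a(f,g)=\sigma^2\!\int f'g'-\int Wfg .
\]
The energy space $V$ is a Hilbert space with inner product
\[
(f,g)_V=a(f,g)+c\,(f,g)=\sigma^2\!\int f'g'+\int qfg .
\]

As in \cite[Definition 3.3]{AV}, we call $u$ a \emph{solution} of \eqref{RM} if, for every $T>0$:
\begin{itemize}
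\item $u\in C([0,T];L^2)\cap L^2(0,T;V)$ and $u(0)=u_0$;
\item $\ub$ is defined and continuous on $(0,T]$, and $\int_0^T|\ub|<\infty$;
\item for every $f\in V$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{weak}
\frac{d}{dt}(u,f)+a(u,f)+\ub\,(u,f)=0 .
\end{equation}
\end{itemize}
(In \cite{AV} the fitness is normalized so that $W\le-1$, which is the case $c=0$.)

Let $(\phi_k)_{k\ge0}$ be an orthonormal basis of $L^2$ consisting of eigenfunctions of $-\sigma^2\partial_x^2-W$, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$. That is, $\phi_k\in V$ and
\begin{equation}\label{eig}
a(\phi_k,f)=\lambda_k(\phi_k,f)\qquad\text{for all }f\in V .
\end{equation}
The existence of such a basis is classical, and we recall the proof in Section~\ref{s:proof}. Set $b_k=(u_0,\phi_k)$ and $m_k=\int\phi_k$.

\begin{theorem}\label{main}
Assume \eqref{H}. Let $u_0\in L^1\cap L^2$ satisfy $u_0\ge0$ and $\int u_0=1$. Then \eqref{RM} has exactly one solution. It is a probability density at each time, and
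\begin{equation}\label{series}
u(t,x)=\frac{\sum_{k\ge0}b_k\,e^{-\lambda_kt}\,\phi_k(x)}{\sum_{k\ge0}b_k\,e^{-\lambda_kt}\,m_k}
\qquad(t>0,\ x\in\R).
\end{equation}
Both series converge absolutely and the denominator is positive. If $W\in C^\infty(\R)$, then $u\in C^\infty((0,\infty)\times\R)$.
\end{theorem}

The main theorem of Alfaro and Veruete \cite[Theorem 3.4]{AV} is the case
\[
W(x)=-x^{2s}+\sum_{j<2s}w_jx^j\quad(s\ge1\text{ an integer}),\qquad u_0\in L^1\cap L^\infty .
\]
It is contained in Theorem~\ref{main}: for large $c$, the function $q$ is at least $1$ and grows at least quadratically, and $L^1\cap L^\infty\subset L^2$. The eigenpairs are the same as in \cite{AV}, where the operator is the unique self-adjoint extension of $-\sigma^2\partial_x^2-W$ from $C_c^\infty(\R)$, because the form $a$ defines such an extension.

\section{Previous work and what is new}

\subsection*{Previous work}
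Alfaro and Carles solved \eqref{RM} explicitly for linear and quadratic fitness \cite{AC1,AC2}. Alfaro and Veruete \cite{AV} treated confining polynomials, and remarked that their method allows bounded perturbations of these. They write $u=v/m$, where $v$ solves the linear equation $\partial_tv=\sigma^2\partial_x^2v+Wv$ and $m=\int v$. We keep this reduction. The work lies in summing the series in \eqref{series} and in proving the mass identity $m'=\int Wv$ at every positive time, although $W$ is unbounded and $u_0$ need not have any finite moment.

Among later works, Bo and Liao \cite{BL} represent solutions by a normalized Feynman--Kac formula, for general diffusions and fitness functions, and obtain uniqueness from a particle approximation. Their Lemma~3.2 produces a measure-valued solution of the time-integrated equation, and its proof contains the integrated mass identity. That lemma does not supply the regularity or the series asserted above. Hamel, Lavigne, Martin and Roques \cite{HLMR} prove well-posedness for an anisotropic model in $\R^n$. Alfaro, Gabriel and Kavian \cite{AGK} treat the equation in which a convolution operator replaces $\partial_x^2$. To our knowledge, the proof in \cite{AV} is the only previous proof of its full statement.

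\subsection*{What is new}
The simplification comes from two observations.

First, $V\subset L^1\cap L^\infty$ by the Cauchy--Schwarz inequality, and the series for $v$ is \emph{orthogonal} in $V$. It therefore converges in $L^1$ and uniformly, with no information on the growth of $\lambda_k$. In \cite{AV} the series is bounded term by term, which is why eigenvalue asymptotics are needed there.

Second, $\int Wv$ does not have to be estimated. Since $v\ge0$, testing the equation with a cutoff and applying monotone convergence shows at once that this integral is finite and equal to $m'$. Its continuity is then inherited from $m'$.

The following table shows what becomes of each ingredient of \cite{AV}.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.57\textwidth}p{0.35\textwidth}}
\hline
Used in \cite{AV} & Here\\
\hline
Asymptotics $\lambda_k\sim Ck^{2s/(s+1)}$ (Prop.~2.3, quoted) & Not needed\\
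Interpolation inequality and bounds for $\|\phi_k\|_1$, $\|\phi_k\|_\infty$ (Lemma 2.5, Props.~2.4, 2.6) & The single line \eqref{emb}\\
Bound for $\|W\phi_k\|_1$ by turning points and barriers (Prop.~2.7) & Not needed\\
Lions' theorem (quoted) & Parseval and a scalar ODE\\
Parabolic comparison principle (quoted) & Testing with the negative part\\
Parabolic regularity theory (quoted) & Taylor's formula\\
\hline
\end{tabular}
\end{center}

The shorter argument also gives more. Condition \eqref{H} covers $W=-|x|^\alpha$ for every $\alpha>1$, and the exponentially growing potentials discussed in \cite[\S4.1]{AV}, which lie outside the hypotheses of the theorem there. We also prove that $m(t)\to1$ as $t\downarrow0$. This is used without comment in \cite{AV}, and it does not follow from continuity in $L^2$ alone.

The individual tools are classical. Testing with the negative part is Stampacchia's truncation method, and cutoffs of small energy are the usual way to show that no mass escapes to infinity. Embeddings of spaces such as $V$ into Lebesgue spaces are studied in much greater generality in \cite{BB}. Beyond calculus and integration theory, we use only the Arzel\`a--Ascoli theorem, the spectral theorem for compact self-adjoint operators, and basic properties of $H^1(\R)$. These include the fact that if $f\in H^1$, then $f_-=\max(-f,0)\in H^1$ and $(f_-)'=-f'\mathbf 1_{\{f<0\}}$ \cite[Lemma 7.6]{GT}.

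\section{Proof of Theorem \ref{main}}\label{s:proof}

Every $f\in V$ is continuous, and $f(x)^2=2\int_{-\infty}^xff'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{emb}
\|f\|_1^2\le\Bigl(\int\frac1q\Bigr)\|f\|_V^2,
\qquad
\|f\|_\infty^2\le2\|f\|_2\|f'\|_2\le\sigma^{-1}\|f\|_V^2 .
\end{equation}

For completeness, here is why the eigenbasis exists. The unit ball of $V$ is uniformly bounded and uniformly $\frac12$-H\"older. Its elements satisfy
\[
\int_{|x|>R}f^2\le\|f\|_\infty\int_{|x|>R}|f|\le\Bigl(\frac1\sigma\int_{|x|>R}\frac1q\Bigr)^{1/2},
\]
which tends to $0$ as $R\to\infty$. By Arzel\`a--Ascoli, the dense inclusion $J:V\to L^2$ is compact. Hence $JJ^*$ is compact, self-adjoint, positive and injective, and $L^2$ has an orthonormal basis with $JJ^*\phi_k=\phi_k/\mu_k$ and $0<\mu_k\uparrow\infty$. This says that $\phi_k\in V$ and $(\phi_k,f)_V=\mu_k(\phi_k,f)$ for all $f\in V$, which is \eqref{eig} with $\lambda_k=\mu_k-c$.

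\subsection*{Step 1: the linear flow}
Define
\[
v(t)=\sum_{k\ge0}b_k\,e^{-\lambda_kt}\phi_k .
\]
By \eqref{eig}, the $\phi_k$ are orthogonal in $V$ as well as in $L^2$, and $\|\phi_k\|_V^2=\lambda_k+c>0$. Since $\sum b_k^2=\|u_0\|_2^2$, the series converges in $L^2$, uniformly on each $[0,T]$. So $v\in C([0,\infty);L^2)$ and $v(0)=u_0$.

For $j\ge0$ and $0<\delta\le t\le T$, the function $(\lambda+c)\lambda^{2j}e^{-2\lambda t}$ is bounded on $\lambda\ge-c$ by a constant $C=C(j,\delta,T,c)$. Hence
\[
\Bigl\|\sum_{k=N}^{M}b_k(-\lambda_k)^je^{-\lambda_kt}\phi_k\Bigr\|_V^2\le C\sum_{k=N}^{M}b_k^2 .
\]
Thus the series and all its time derivatives converge in $V$, locally uniformly in $t>0$, and $v\in C^\infty((0,\infty);V)$. Also $v\in L^2(0,T;V)$, because
\[
\int_0^\infty e^{-2ct}\|v(t)\|_V^2\,dt=\sum_kb_k^2\int_0^\infty(\lambda_k+c)e^{-2(\lambda_k+c)t}\,dt=\tfrac12\|u_0\|_2^2 .
\]
Applying \eqref{eig} to each term gives
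\begin{equation}\label{lin}
(\partial_tv,f)+a(v,f)=0\qquad(t>0,\ f\in V).
\end{equation}

By \eqref{emb}, the functionals $f\mapsto f(x)$ and $f\mapsto\int f$ are continuous on $V$. So for $t>0$ the numerator of \eqref{series} converges to $v(t,x)$, the denominator converges to
\[
m(t):=\int v(t,x)\,dx,
\]
and $m\in C^\infty(0,\infty)$. A convergent orthogonal series converges in any order, so both scalar series converge absolutely.

\subsection*{Step 2: positivity}
The function $r\mapsto(r_-)^2$ has the Lipschitz derivative $-2r_-$, so $f\mapsto\|f_-\|_2^2$ is differentiable on $L^2$ with gradient $-2f_-$. Taking $f=v_-(t)\in V$ in \eqref{lin}, we get for $t>0$
\[
\frac d{dt}\|v_-\|_2^2=-2(\partial_tv,v_-)=2a(v,v_-)=-2a(v_-,v_-)\le2c\,\|v_-\|_2^2 .
\]
Since $\|v_-(t)\|_2\to0$ as $t\downarrow0$, it follows that $v\ge0$. Some $b_k$ is nonzero, so $v(t)\ne0$. Hence $m(t)>0$ for all $t$.

\subsection*{Step 3: the mass identity}
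We claim that, for every $t>0$,
\begin{equation}\label{mass}
Wv(t)\in L^1,\qquad m'(t)=\int Wv(t),\qquad m'\in L^1(0,t),\qquad m(t)=1+\int_0^tm' .
\end{equation}
Let $\chi_R(x)=\max(1-|x|/R,0)$. Then $\chi_R\in V$, and as $R\to\infty$ we have $\chi_R\uparrow1$ and $\|\chi_R'\|_2^2=2/R\to0$. With $f=\chi_R$, equation \eqref{lin} reads
\begin{equation}\label{cut}
\int qv\chi_R=c\,(v,\chi_R)-(\partial_tv,\chi_R)-\sigma^2(\partial_xv,\chi_R').
\end{equation}
Fix $t>0$ and let $R\to\infty$. On the left we use monotone convergence, since $qv\ge0$. On the right we use that $v(t)$ and $\partial_tv(t)$ lie in $V\subset L^1$, and that $\partial_xv(t)\in L^2$. This gives
\[
0\le\int qv(t)=c\,m(t)-m'(t)<\infty .
\]
As $W=c-q$, the first two claims follow.

Now integrate \eqref{cut} over $(0,t)$ before letting $R\to\infty$. By Step 1 and \eqref{emb}, both $m$ and $\|\partial_xv\|_2$ are integrable on $(0,t)$, and $(\partial_tv,\chi_R)$ integrates to $(v(t)-u_0,\chi_R)$. The same limit therefore gives
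\[
\int_0^t\!\!\int qv=c\int_0^tm-m(t)+1<\infty .
\]
As $m'=cm-\int qv$, the last two claims follow.

\subsection*{Step 4: existence}
By Steps 2 and 3, $m$ is continuous and positive on $[0,\infty)$, with $m(0)=1$. So $u=v/m$ lies in $C([0,T];L^2)\cap L^2(0,T;V)$, satisfies $u(0)=u_0$, and is a probability density at each time. By \eqref{mass}, $\ub=m'/m$, which is continuous on $(0,T]$ and integrable. Finally $\partial_tu=m^{-1}\partial_tv-\ub\,u$, so \eqref{lin} gives \eqref{weak}. Thus $u$ is a solution, and \eqref{series} holds by Step 1.

\subsection*{Step 5: uniqueness}
Let $u$ be any solution, and put $E(t)=\exp\int_0^t\ub$. The function $y_k=(u,\phi_k)$ is continuous on $[0,\infty)$, with $y_k(0)=b_k$. By \eqref{weak} and \eqref{eig},
\[
y_k'=-(\lambda_k+\ub)\,y_k\qquad\text{on }(0,\infty).
\]
This holds classically, because the right side is continuous. Hence $E(t)y_k(t)=b_ke^{-\lambda_kt}$ for all $k$, that is, $Eu=v$. By \eqref{mass}, for $t>0$,
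\[
E'=E\,\ub=\int Wv=m' .
\]
Both $E$ and $m$ tend to $1$ as $t\downarrow0$. So $E=m$ and $u=v/m$.

\subsection*{Step 6: smoothness}
Let $W\in C^\infty(\R)$ and put $v_j=\partial_t^jv$. By Step 1 and \eqref{emb}, each $v_j$ is continuous on $\Omega=(0,\infty)\times\R$, and $\partial_tv_j=v_{j+1}$ pointwise. Differentiating \eqref{lin} $j$ times in $t$ gives, for each $t>0$,
\[
\sigma^2\partial_x^2v_j=v_{j+1}-Wv_j
\]
in the sense of distributions on $\R$. The right side is continuous, so $v_j(t,\cdot)\in C^2(\R)$. Taylor's formula now yields
\[
\partial_xv_j(t,x)=v_j(t,x+1)-v_j(t,x)-\frac1{\sigma^2}\int_0^1(1-y)\,(v_{j+1}-Wv_j)(t,x+y)\,dy .
\]
Suppose that all the $v_j$ lie in $C^n(\Omega)$. Then so do $\partial_tv_j=v_{j+1}$ and, by this formula, $\partial_xv_j$. Hence all the $v_j$ lie in $C^{n+1}(\Omega)$. By induction $v\in C^\infty(\Omega)$, and therefore $u=v/m\in C^\infty(\Omega)$. This proves Theorem~\ref{main}. \qed

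\section{Long-time behaviour}

Alfaro and Veruete deduce from their theorem that $u(t)\to\phi_0/m_0$ in every $L^p$ \cite[Corollary 3.5]{AV}, again using their eigenfunction estimates. These are not needed for the corollary either.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, we have $\lambda_0<\lambda_1$, $m_0\neq0$, and
\[
\|u(t)-\phi_0/m_0\|_V=O\bigl(e^{-(\lambda_1-\lambda_0)t}\bigr)\qquad(t\to\infty).
\]
The same bound holds in $L^p$ for every $1\le p\le\infty$.
\end{corollary}

\begin{proof}
We first recall the classical proof that the ground state is simple. By \eqref{eig}, the $\phi_k$ form a complete orthogonal system in $V$, so $a(f,f)=\sum\lambda_k(f,\phi_k)^2$ for $f\in V$. Thus $f$ belongs to the eigenspace of $\lambda_0$ exactly when $a(f,f)=\lambda_0\|f\|_2^2$. If $f\neq0$ belongs to it, then so does $g=|f|$, which is therefore a nonnegative $C^2$ solution of $\sigma^2g''=-(W+\lambda_0)g$. At a zero of $g$ we would also have $g'=0$, forcing $g\equiv0$. So eigenfunctions for $\lambda_0$ never vanish, and no two of them are orthogonal. Hence $\lambda_0<\lambda_1$, and we may take $\phi_0>0$. Then $b_0>0$ and $m_0>0$.

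Write $e^{\lambda_0t}v(t)=b_0\phi_0+r(t)$. By orthogonality in $V$,
\[
\|r(t)\|_V\le e^{-(\lambda_1-\lambda_0)(t-1)}\|r(1)\|_V\qquad(t\ge1).
\]
Since
\[
u(t)=\frac{b_0\phi_0+r(t)}{b_0m_0+\int r(t)},
\]
the bound in $V$ follows from \eqref{emb}. So does the bound in $L^p$, because $\|f\|_p\le\max(\|f\|_1,\|f\|_\infty)$.
\end{proof}

\end{document}
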